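\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Hi}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\Large\bf Point Realization of Nonsingular Actions and Cocycles of Polish Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a locally compact group, an action or a cocycle whose defining identities hold almost everywhere can be replaced by one for which they hold everywhere. We consider this question for a Polish group that preserves only a measure class. We prove that all nonsingular near actions of the group have point realizations if and only if all its probability preserving near actions do. Unitary cocycles, and the Radon--Nikodym cocycle, can then be realized as well. For isometry groups of locally compact separable metric spaces, we realize every nonsingular near action together with any cocycle into any Polish group.
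\end{abstract}

\section{Introduction}

A near action of a group on a measure space is a family of transformations that obeys the group law outside null sets depending on the group elements. Rotations of an infinite dimensional Gaussian measure are a basic example. The point realization problem, also called the Borel lifting problem, asks when a near action comes from a Borel action that obeys the group law at every point.

For locally compact Polish groups the theory is complete. Every nonsingular near action has a point realization \cite{Ma,Ra}, and by Mackey's cocycle theorem every cocycle has a version satisfying the cocycle identity everywhere \cite[Appendix B]{Zi}. Both statements fail for some Polish groups \cite{GTW,Be}. The positive results beyond local compactness mainly concern invariant measures. Probability preserving near actions were realized in \cite{GW} for closed subgroups of the group $S_\infty$ of all permutations of $\N$, and in \cite{KS} for the larger class of Polish groups of isometries of locally compact separable metric spaces. The latter theorem was extended to infinite invariant measures in \cite{HL}. For $S_\infty$ itself, every nonsingular near action has an equivalent invariant measure \cite{Ne}.

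When the measure is only quasi-invariant, its Radon--Nikodym cocycle has to be controlled too. The Maharam extension \cite{Mh} followed by the Poisson suspension turns a nonsingular near action into a probability preserving one. In \cite{AR}, and for the second step in \cite{HL}, point realizations are carried forward along these constructions under topological assumptions. The recent paper \cite{AP} studies the nonsingular lifting problem from the negative side, showing that many large groups have no non-trivial nonsingular Borel actions.

Here we carry point realizations backward, and prove that the nonsingular lifting problem has a positive answer for exactly the same Polish groups as the probability preserving problem (Theorem~\ref{main1}). For the isometry groups above we prove both the nonsingular realization theorem and the cocycle theorem, with an arbitrary Polish group of values (Theorem~\ref{main2}). This contains the point realization theorems of \cite{Ma,GW,KS}. Its proof rests on a maximal inequality that holds for every group, amenable or not.

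Becker \cite{Be} asked whether the cocycle theorem extends to some groups that are not locally compact. Our extension chooses the point realization together with the cocycle. Example~3 shows that this freedom is necessary already for $S_\infty$.

\section{Near actions and models}

Let $G$ and $H$ be Polish groups, with identities denoted by $e$, and let $(X,\mu)$ be a standard Borel probability space. For probability measures we write $\|\nu-\nu'\|:=\sup_B|\nu(B)-\nu'(B)|$.

A (nonsingular) {\it near action} is a Borel map $(g,x)\mapsto gx$ from $G\times X$ to $X$ such that each $g_*\mu$ is equivalent to $\mu$, $ex=x$ almost everywhere, and $g(hx)=(gh)x$ almost everywhere for each pair $g,h$. An {\it almost cocycle} is a Borel map $c:G\times X\to H$ such that, for each pair $g,h$,
\begin{equation}\label{cocycle}
c(gh,x)=c(g,hx)\,c(h,x)
\end{equation}
almost everywhere. An example with values in $\R$ is the Radon--Nikodym cocycle $\Lambda$, determined by
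\[
\int f(gx)e^{\Lambda(g,x)}\,\mu(dx)=\int f\,d\mu .
\]

The pair consisting of a near action and an almost cocycle defines a Borel homomorphism from $G$ to the semidirect product of the nonsingular automorphism group of $\mu$ with $L^0(\mu;H)$. That group is Polish, so the homomorphism is continuous \cite[9.10]{Ke}. Thus, as $h\to g$,
\begin{equation}\label{cont}
\|h_*\mu-g_*\mu\|\to0,\qquad c(h,\cdot)\to c(g,\cdot),\qquad f\circ h\to f\circ g ,
\end{equation}
where the last two limits are in measure and $f$ is any real Borel function.

\begin{definition}
A model for a near action with an almost cocycle $c$ consists of a Borel action of $G$ on a standard Borel space $Y$, a Borel map $\bar c:G\times Y\to H$ satisfying \eqref{cocycle} everywhere, and a Borel map $\theta:X\to Y$, injective on a conull Borel set, such that for each $g\in G$
\[
\theta(gx)=g\,\theta(x),\qquad c(g,x)=\bar c(g,\theta(x))\qquad\mbox{for almost all }x .
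\]
A spatial model, or point realization, is a model for the trivial cocycle.
\end{definition}

The measure $\theta_*\mu$ is then quasi-invariant, and it is invariant if $\mu$ is. A function $f\in L^\infty$ is {\it $G$-continuous} if $\|f\circ g-f\|_\infty\to0$ as $g\to e$. We shall need two known results.

\begin{theorem}[{\cite[Theorem 2.2]{GTW}, \cite{GW}}]\label{gtw}
A probability preserving near action has a spatial model if and only if the $G$-continuous functions are dense in $L^2$.
\end{theorem}

\begin{theorem}[\cite{KS}]\label{ks}
A Polish group $G$ is a group of isometries of a locally compact separable metric space if and only if every neighbourhood of $e$ contains a closed subgroup $N$ such that $G/N$ is locally compact and the normalizer of $N$ is open.
\end{theorem}

\section{Continuity and the cocycle identity}

This section reduces the construction of a model to an estimate in which null sets cause no trouble. The connection between the cocycle theorem and continuity properties of almost cocycles is due to Becker \cite{Be}. The criterion below does not assume that the action has already been realized.

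Fix a compatible right invariant metric $d$ on $H$ and a Borel injection $u:X\to[1,2]$. Set
\[
\ell(g,x):=\min\{1,\ d(c(g,x),e)+|u(gx)-u(x)|\}.
\]
For each $g,h$ we have, almost everywhere,
\begin{equation}\label{sub}
\ell(gh,x)\le \ell(g,hx)+\ell(h,x),\qquad \ell(g^{-1},gx)=\ell(g,x),\qquad \ell(e,x)=0 .
\end{equation}
By \eqref{cont}, the map $g\mapsto\ell(g,\cdot)$ is continuous in measure.

\begin{definition}
Condition {\rm (C)} holds if for every $\delta>0$ there are a Borel set $A$ with $\mu(A)\ge1-\delta$ and an open neighbourhood $V$ of $e$ such that, for each $g\in V$,
\[
\ell(g,x)\le\delta\qquad\mbox{for almost all $x$ with $x\in A$ and $gx\in A$.}
\]
\end{definition}

Assume (C). Let $A_n,V_n$ correspond to $\delta=2^{-n}$, $n\ge1$, and put $K_m:=\bigcap_{n\ge m}A_n$. The sets $K_m$ increase to a conull set.

Let $S:=G\times H\times[1,2]$, and give the space of closed subsets of $S$ its Effros Borel structure. Let $P_m$ consist of the closed sets $C$ such that, for all $n\ge m$ and all $(g,a,s),(g',a',s')\in C$,
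\begin{equation}\label{graph}
g'g^{-1}\in V_n\quad\Longrightarrow\quad d(a,a')+|s-s'|\le2^{-n}.
\end{equation}
The group $G\times H$ acts on $P_m$ by
\[
(h,b)\cdot C:=\{(gh^{-1},ab^{-1},s):(g,a,s)\in C\}.
\]
We abbreviate $(e,b)\cdot C$ to $b\cdot C$. The next lemma is proved in the Appendix.

\begin{lemma}\label{select}
The set $P_m$ and this action are Borel. There is a Borel map $\sigma_m:P_m\setminus\{\emptyset\}\to H$ with $\sigma_m(b\cdot C)=b\,\sigma_m(C)$ for all $b$ and $C$.
\end{lemma}

\begin{theorem}\label{crit}
If condition {\rm (C)} holds, then the near action with the almost cocycle $c$ has a model.
\end{theorem}

\begin{pf}
Let $P$ be the set of sequences in $\prod_mP_m$ with at least one non-empty term, with the coordinatewise action of $G\times H$. Define $\sigma:P\to H$ by applying $\sigma_m$ to the first non-empty term, and let $Y:=\{y\in P:\sigma(y)=e\}$.

For $h\in G$ and $y\in Y$ there is exactly one $b\in H$ with $(h,b)\cdot y\in Y$, namely
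\[
c_0(h,y):=\sigma((h,e)\cdot y)^{-1}.
\]
Put $h*y:=(h,c_0(h,y))\cdot y$. By this uniqueness, $*$ is a Borel action of $G$ on $Y$ and $c_0$ satisfies \eqref{cocycle} everywhere.

Choose a countable dense set $D\subset G$ containing $e$, and define Borel maps
\[
\Xi_m(x):=\overline{\{(g,c(g,x),u(gx)):g\in D,\ gx\in K_m\}},\qquad \Xi(x):=(\Xi_m(x))_m .
\]
For $g,g'\in D$ and $k=g'g^{-1}$, right invariance of $d$ gives
\[
d(c(g',x),c(g,x))=d(c(k,gx),e)
\]
almost everywhere. Hence (C), applied at the point $gx$, gives \eqref{graph} for the triples in the definition of $\Xi_m(x)$. Since $V_n$ is open, \eqref{graph} passes to the closure. Also $(e,e,u(x))\in\Xi_m(x)$ for all large $m$. So $\Xi(x)\in P$ for almost all $x$.

Fix $h\in G$. By \eqref{cont} there are $h_j\in D$ with $h_j\to h$ such that, for almost all $x$,
\[
c(h_j,x)\to c(h,x),\qquad u(h_jx)\to u(hx),\qquad 1_{K_m}(h_jx)\to1_{K_m}(hx).
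\]
Thus $(h,c(h,x),u(hx))\in\Xi_m(x)$ for almost all $x$ with $hx\in K_m$. This argument uses only the density of $D$, so any two countable dense sets give the same $\Xi$ almost everywhere. Comparing $D$ with $Dh$ and using \eqref{cocycle}, we obtain
\begin{equation}\label{equiv}
\Xi(hx)=(h,c(h,x))\cdot\Xi(x)\qquad\mbox{for almost all }x .
\end{equation}

Set $b(x):=\sigma(\Xi(x))$ and $\theta(x):=b(x)^{-1}\cdot\Xi(x)\in Y$, with constant values on the exceptional null set. By \eqref{equiv},
\[
\theta(hx)=\big(h,\ b(hx)^{-1}c(h,x)b(x)\big)\cdot\theta(x).
\]
The left side lies in $Y$. Therefore, almost everywhere,
\[
\theta(hx)=h*\theta(x),\qquad c(h,x)=b(hx)\,c_0(h,\theta(x))\,b(x)^{-1}.
\]

For all large $m$, the $m$-th term of $\theta(x)$ contains exactly one point with first coordinate $e$, by \eqref{graph}. The last coordinate of that point is $u(x)$. So $\theta$ is injective on a conull Borel set. By the Lusin--Souslin theorem there is a Borel map $\bar b:Y\to H$ with $b=\bar b\circ\theta$ almost everywhere. The cocycle
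\[
\bar c(h,y):=\bar b(h*y)\,c_0(h,y)\,\bar b(y)^{-1}
\]
completes the model.
\end{pf}

\section{Poisson suspensions and random words}

We now give the estimates that lead to (C). Consider first a near action preserving a $\sigma$-finite measure $m$ on a standard Borel space $Z$. Let $\Pi$ be the law of a Poisson point process $\zeta$ with intensity $m$. The maps $\zeta\mapsto g_*\zeta$ form a near action preserving $\Pi$, called the {\it Poisson suspension}.

\begin{lemma}\label{poisson}
If the Poisson suspension has a spatial model, then the $G$-continuous functions in $L^2(m)\cap L^\infty(m)$ are dense in $L^2(m)$.
\end{lemma}

\begin{pf}
For $\varphi\in L^1(m)\cap L^2(m)$, put $I\varphi:=\int\varphi\,d\zeta-\int\varphi\,dm$. Then
\[
\|I\varphi\|_{L^2(\Pi)}=\|\varphi\|_{L^2(m)},\qquad \|I\varphi\|_{L^1(\Pi)}\le2\|\varphi\|_{L^1(m)} .
\]
Thus $I$ extends to an isometry from $L^2(m)$ into $L^2(\Pi)$. It intertwines the two unitary representations of $G$. Its adjoint $I^*$ is onto and also intertwines them.

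For bounded $F$ we have $|\langle I^*F,\varphi\rangle|\le2\|F\|_\infty\|\varphi\|_1$, so $\|I^*F\|_\infty\le2\|F\|_\infty$. Hence $I^*$ maps $G$-continuous functions to $G$-continuous functions. Now apply Theorem~\ref{gtw}.
\end{pf}

Let $\Hi$ be a real Hilbert space with orthonormal basis $(v_j)_{j\ge1}$, and let $O(\Hi)$ be its orthogonal group with the strong topology. Let $\gamma$ be the standard Gaussian measure on $\R^\N$, and let $W:\Hi\to L^2(\gamma)$ be the isometry sending $v_j$ to the $j$-th coordinate. The group $O(\Hi)$ has a near action preserving $\gamma$, determined by $W(Tv)(T\omega)=W(v)(\omega)$.

For an almost cocycle $c$ with values in $O(\Hi)$, the formula
\begin{equation}\label{skew}
g(x,t,\omega):=(gx,\ t-\Lambda(g,x),\ c(g,x)\omega)
\end{equation}
defines a near action on $X\times\R\times\R^\N$. It preserves $m:=m_0\otimes\gamma$, where $m_0:=\mu(dx)\,e^t\,dt$. Its first two coordinates form the Maharam extension.

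\begin{lemma}\label{descent}
Let $H$ be a closed subgroup of $O(\Hi)$. If the Poisson suspension of \eqref{skew} has a spatial model, then condition {\rm (C)} holds.
\end{lemma}

\begin{pf}
To $f\in L^2(m)$ associate $\eta(x,t):=W^*f(x,t,\cdot)$. This is a continuous linear map onto $L^2(m_0;\Hi)$, and it does not increase supremum norms. It sends $f\circ g$ to
\[
\eta^g(x,t):=c(g,x)^{-1}\eta(gx,t-\Lambda(g,x)).
\]
By Lemma~\ref{poisson}, the set $\mathcal E$ of those $\eta$ for which $\kappa(g):=\|\eta^g-\eta\|_\infty$ tends to $0$ as $g\to e$ is dense in $L^2(m_0;\Hi)$.

Next we integrate out $t$. The map $\tau(v):=(1-1/\|v\|)_+\,v$, with $\tau(0)=0$, is $1$-Lipschitz, vanishes on the unit ball, and commutes with $O(\Hi)$. For $\eta\in\mathcal E$ put
\[
\xi(x):=\int_\R\tau(\eta(x,t))\,e^t\,dt,\qquad q(x):=\int_\R 1_{\{\|\eta(x,t)\|>1/2\}}\,e^t\,dt .
\]
Both are $\mu$-integrable, since $\eta\in L^2$. If $\kappa(g)\le1/2$, then $\tau(\eta^g)$ and $\tau(\eta)$ both vanish where $\|\eta\|\le1/2$. Integrating their difference gives
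\begin{equation}\label{order}
\big\|e^{\Lambda(g,x)}c(g,x)^{-1}\xi(gx)-\xi(x)\big\|\le\kappa(g)\,q(x)\qquad\mbox{for almost all }x .
\end{equation}

Every Borel map $w:X\to\Hi$ with $1\le\|w\|\le2$ is an $L^1(\mu)$-limit of such functions $\xi$. Indeed, let
\[
\eta_0(x,t):=1_{\{t<0\}}\,(1+1/\|w(x)\|)\,w(x),
\]
so that $\int\tau(\eta_0(x,t))e^t\,dt=w(x)$. Take $\eta_k\in\mathcal E$ with $\eta_k\to\eta_0$ in $L^2$. Then $\tau(\eta_k)\to\tau(\eta_0)$ in $L^2$. The support of $\tau(\eta_k)$ has measure at most $\|\eta_k\|_2^2$, so the convergence also holds in $L^1(m_0)$.

Fix $J\ge1$ and $0<\eps<1/4$. Apply the preceding paragraph to the constant maps $v_1,\dots,v_J$ and to the map $u\,v_1$. We obtain a set $A$ with $\mu(A)\ge1-\eps$ on which, for each of these maps $w$, the corresponding $\xi$ satisfies $\|\xi-w\|\le\eps$ and the corresponding $q$ is bounded. Choose $V$ so that, in each case, $\kappa(g)\le1/2$ and $\kappa(g)q\le\eps$ on $A$ for all $g\in V$.

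Let $g\in V$, and write $r=e^{\Lambda(g,x)}$ and $T=c(g,x)$. For almost all $x$ with $x,gx\in A$, inequality \eqref{order} gives
\[
\|rT^{-1}w(gx)-w(x)\|\le(r+2)\eps .
\]
The choice $w=v_1$ yields $|r-1|\le(r+2)\eps$. Hence $r\le2$ and $|r-1|\le4\eps$, and so $\|T^{-1}w(gx)-w(x)\|\le12\eps$ for each $w$. It follows that
\[
\max_{j\le J}\|Tv_j-v_j\|\le12\eps,\qquad |u(gx)-u(x)|\le12\eps .
\]
The first condition defines a basic neighbourhood of $e$ in $H$. Taking $J$ large and $\eps$ small proves (C).
\end{pf}

The next lemma makes no assumption on $H$. It is in the spirit of the theorem of Moore and Schmidt \cite{MS} on cocycles that are bounded in measure. Neither a Hilbert space nor an invariant mean is available here, so we average over random words.

\begin{lemma}\label{maximal}
Let $N$ be any subgroup of $G$ and let $0<\eps\le1$. Suppose that
\begin{equation}\label{small}
\int\ell(g,x)\,\mu(dx)\le\eps\qquad\mbox{and}\qquad\|g_*\mu-\mu\|\le\eps
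\end{equation}
for all $g\in N$. Then there is a Borel function $p:X\to[0,2]$ with $\int p\,d\mu\le7\sqrt\eps$ such that, for each $g\in N$,
\begin{equation}\label{max}
\ell(g,x)\le p(x)+p(gx)\qquad\mbox{for almost all }x .
\end{equation}
\end{lemma}

\begin{pf}
Let $F\subset N$ be a finite set containing $e$, and put $n:=|F|$. Let $x_0,g_1,\dots,g_n$ be independent, where $x_0$ has law $\mu$ and each $g_i$ is uniform on $F$. Put $x_i:=g_ix_{i-1}$. By \eqref{small}, the law of each $x_i$ is within $\eps$ of $\mu$. Define
\[
\alpha_i(x):=E\,\ell(g_n\cdots g_{i+1},x),\qquad \alpha:=\frac1n\sum_{i=1}^n\alpha_i,\qquad
\beta(x):=\max_{g\in F}\,[\ell(g,x)-\alpha(gx)],
\]
where an empty product is $e$. Then $0\le\alpha_i\le1$ and $\int\alpha\,d\mu\le\eps$. Let $\phi(x)\in F$ be a Borel choice of a maximizer in the definition of $\beta(x)$.

Consider the events $B_i:=\{g_i=\phi(x_{i-1})\}$. Given $x_0,g_1,\dots,g_{i-1}$, the event $B_i$ has probability $1/n$. So $R:=\sum_i1_{B_i}$ is binomial with parameters $n$ and $1/n$, and $ER^2\le2$.

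We have $g_i=(g_n\cdots g_{i+1})^{-1}(g_n\cdots g_1)(g_{i-1}\cdots g_1)^{-1}$. Therefore \eqref{sub} gives, almost surely,
\[
\ell(g_i,x_{i-1})-\ell(g_n\cdots g_{i+1},x_i)\le\ell(g_n\cdots g_1,x_0)+\ell(g_{i-1}\cdots g_1,x_0).
\]
Multiply by $1_{B_i}$, take expectations, and sum over $i$. With
\[
\psi_i(x):=\ell(\phi(x),x)-\alpha_i(\phi(x)x),
\]
the result is
\[
\frac1n\sum_{i=1}^nE\,\psi_i(x_{i-1})\le E\,[R\,\ell(g_n\cdots g_1,x_0)]+\eps\le\sqrt{2\eps}+\eps .
\]
The last step uses the Cauchy--Schwarz inequality and $\ell^2\le\ell$.

Since $|\psi_i|\le1$, replacing the law of each $x_{i-1}$ by $\mu$ changes the left side by at most $2\eps$. The average of the $\psi_i$ is $\beta$. Hence $\int\beta\,d\mu\le\sqrt{2\eps}+3\eps$. Because $e\in F$ we have $\beta\ge-\alpha$, and so $\beta_+\le\beta+\alpha$. The function $p_F:=\alpha+\beta_+$ takes values in $[0,2]$, satisfies \eqref{max} for all $g\in F$, and has
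\[
\int p_F\,d\mu\le\sqrt{2\eps}+5\eps\le7\sqrt\eps .
\]

Let $F$ increase to a countable dense subset of $N$, and let $p$ be a weak$^*$ limit point of $p_F$ in $L^\infty(\mu)$. Composition with a nonsingular automorphism is weak$^*$ continuous, so \eqref{max} holds for $g$ in that dense subset. By \eqref{cont} it holds for every $g\in N$.
\end{pf}

\section{Point realization}

Call a Polish group {\it unitarily representable} if it is isomorphic, as a topological group, to a closed subgroup of $O(\Hi)$. This class contains the unitary group of a separable Hilbert space, all closed subgroups of $S_\infty$, and all locally compact Polish groups. It is closed under countable products.

\begin{theorem}\label{main1}
For a Polish group $G$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] Every probability preserving near action of $G$ has a spatial model.
\item[\rm(b)] Every nonsingular near action of $G$ has a spatial model.
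\item[\rm(c)] Every nonsingular near action of $G$, together with any almost cocycle into a unitarily representable group, has a model.
\end{itemize}
\end{theorem}

\begin{pf}
Statement (b) is a special case of (c), and (a) is a special case of (b). Assume (a). The Poisson suspension of \eqref{skew} preserves a probability measure, so it has a spatial model. Lemma~\ref{descent} gives (C), and Theorem~\ref{crit} gives (c).
\end{pf}

\noindent{\bf Remark.} Applying (c) to the cocycle $(c,\Lambda)$ in $H\times\R$, we get a model in which the Radon--Nikodym cocycle also satisfies the cocycle identity everywhere. The Maharam extension of that model is a Borel action. Near actions preserving a $\sigma$-finite measure are covered by passing to an equivalent probability measure.

\begin{theorem}\label{main2}
Let $G$ be a Polish group of isometries of a locally compact separable metric space, and let $H$ be any Polish group. Then every nonsingular near action of $G$, together with any almost cocycle into $H$, has a model.
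\end{theorem}

\begin{pf}
We verify (C). Given $0<\delta<1$, put $\eps:=(\delta^2/40)^2$. By \eqref{cont}, the inequalities \eqref{small} hold for all $g$ in some open neighbourhood $U$ of $e$. Let $N\subset U$ be a subgroup given by Theorem~\ref{ks}, and let $p$ be given by Lemma~\ref{maximal}.

Let $M$ be the normalizer of $N$. Since $M$ is open, $M/N$ is a locally compact Polish group. Write $\pi:M\to M/N$ for the quotient map. Choose a compact neighbourhood $Q$ of the identity contained in $\pi(U\cap M)$, and a right Haar measure $\lambda$ with $\lambda(Q)=1$. As $\pi$ is open, the Kuratowski--Ryll-Nardzewski theorem gives a Borel map $s:Q\to U\cap M$ with $\pi(s(z))=z$. Define
\[
r(z,x):=\ell(s(z),x)+p(s(z)x),\qquad \bar p(x):=\int_Qr(z,x)\,\lambda(dz).
\]
From \eqref{small} and $0\le p\le2$ we get
\[
\int\bar p\,d\mu\le\eps+7\sqrt\eps+2\eps\le10\sqrt\eps .
\]

The set
\[
V:=\{g\in M:\lambda(Q\cap Q\pi(g)^{-1})>1/2\}
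\]
is an open neighbourhood of $e$ in $G$. Fix $g\in V$ and $z\in Q\cap Q\pi(g)^{-1}$, and put $z':=z\pi(g)\in Q$. Then $k:=s(z)\,g\,s(z')^{-1}$ belongs to $N$, and $g=s(z)^{-1}k\,s(z')$. By \eqref{sub} and \eqref{max}, for almost all $x$,
\[
\ell(g,x)\le\ell(s(z'),x)+\ell(k,s(z')x)+\ell(s(z),gx)\le r(z',x)+r(z,gx).
\]
Integrate over $z$, using Fubini's theorem and the right invariance of $\lambda$. This gives
\[
\ell(g,x)\le2\bar p(x)+2\bar p(gx)\qquad\mbox{for almost all }x .
\]
The set $A:=\{\bar p\le\delta/4\}$ has measure at least $1-40\sqrt\eps/\delta=1-\delta$. Thus (C) holds, and Theorem~\ref{crit} applies.
\end{pf}

\section{Examples}

We give some groups covered by the theorems, and then show that two of their qualifications are needed.

\medskip
{\bf Example 1.} A closed subgroup of $S_\infty$ has arbitrarily small open subgroups, so it satisfies the condition in Theorem~\ref{ks}. The same is true of a countable product of locally compact Polish groups, with $N$ the product of all but finitely many factors. Theorem~\ref{main2} therefore applies to the automorphism group of every countable structure, and to groups such as $SL_2(\R)^\N$.

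\medskip
{\bf Example 2.} The restriction on $H$ in Theorem~\ref{main1}(c) cannot be dropped. Let $H$ be the group of increasing homeomorphisms of $[0,1]$. It has no non-trivial continuous unitary representation \cite{Me}. Neither has $G=L^0([0,1];H)$, because continuous images of $H$ generate a dense subgroup. So every near action of $G$ is trivial, and (a) holds.

Let $G$ act trivially on $[0,1]$ with Lebesgue measure, and let $c(g,x)$ be a Borel version of $g(x)$. Suppose there is a model. Stabilizers of Borel actions are closed \cite[9.17]{Ke}, so $\theta(x)$ is fixed by $G$ for almost all $x$. Then $\bar c(\cdot,\theta(x))$ is a Borel homomorphism, and hence is continuous. Fix $b\ne e$ in $H$, enumerate the dyadic intervals, and let $g_n$ equal $b$ on the $n$-th interval and $e$ elsewhere. Then $g_n\to e$. But for almost all $x$ we have $\bar c(g_n,\theta(x))=b$ infinitely often, which is impossible.

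\medskip
{\bf Example 3.} The space $Y$ in Theorem~\ref{main2} cannot be prescribed in advance. Let $G=H=S_\infty$ permute the coordinates of $X=\{0,1\}^\N$, and let $\mu$ be the average of the Bernoulli measures $\mu_{1/3}$ and $\mu_{2/3}$. Put $c(g,x)=g$ if the frequency of ones in $x$ is $1/3$, and $c(g,x)=e$ otherwise. This is an almost cocycle.

Suppose that it has a Borel version $\bar c$ satisfying \eqref{cocycle} everywhere on an invariant conull subset of $X$. That subset contains the conull orbit $\mathcal O$ of sequences with infinitely many zeros and infinitely many ones. For $x\in\mathcal O$, the restriction of $\bar c(\cdot,x)$ to the stabilizer of $x$ is a continuous homomorphism. By \eqref{cocycle}, it is trivial either for all $x\in\mathcal O$ or for none. Finitely supported permutations are dense in each stabilizer. So this homomorphism is trivial for $\mu_{2/3}$-almost all $x$ and is the inclusion for $\mu_{1/3}$-almost all $x$. Hence no such version exists.

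\section{Appendix}

Here we prove Lemma~\ref{select}.

\medskip\noindent Part 1. Measurability.

There is a sequence of Borel maps that selects a dense subset from each non-empty closed subset of $S$ \cite[12.13]{Ke}. The pairs of points violating \eqref{graph} form an open set, so it is enough to test \eqref{graph} on the selected points. Thus $P_m$ is Borel. The set $(h,b)\cdot C$ meets a given open set exactly when the translate of some selected point lies in it. Thus the action is Borel.

\medskip\noindent Part 2. The sets in $P_m$.

Let $C\in P_m$ be non-empty, and let $E_C$ be its projection to $G$. By \eqref{graph}, $C$ is the graph of a map $(a_C,s_C):E_C\to H\times[1,2]$. In particular, $H$ acts freely on $P_m\setminus\{\emptyset\}$.

Again by \eqref{graph}, this map has oscillation zero at every point of $\overline{E_C}$. So it extends continuously to $\overline{E_C}$, with values in $\hat H\times[1,2]$, where $\hat H$ is the metric completion of $(H,d)$. Since $C$ is closed, $E_C$ is exactly the set where the extension of $a_C$ takes values in $H$. The Polish space $H$ is a $G_\delta$ subset of $\hat H$. Hence $E_C$ is a dense $G_\delta$ subset of $\overline{E_C}$.

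\medskip\noindent Part 3. Classification of the $H$-orbits.

Define a closed subset of $G\times G\times H\times[1,2]$ by
\[
\Delta(C):=\overline{\{(g,\ g',\ a_C(g)a_C(g')^{-1},\ s_C(g)):g,g'\in E_C\}}.
\]
The map $\Delta$ is Borel, since it can be computed from the selected points. It is constant on $H$-orbits.

Conversely, suppose that $\Delta(C)=\Delta(C')$. Then $\overline{E_C}=\overline{E_{C'}}$, so Part 2 and Baire's theorem give a point $g_0\in E_C\cap E_{C'}$. Moving $C$ and $C'$ within their $H$-orbits, we may assume that $a_C(g_0)=a_{C'}(g_0)=e$.

For $g\in E_C$, the point $(g,g_0,a_C(g),s_C(g))$ lies in $\Delta(C')$. So there are $g_k,g_k'\in E_{C'}$ with $g_k\to g$, $g_k'\to g_0$, and
\[
a_{C'}(g_k)a_{C'}(g_k')^{-1}\to a_C(g),\qquad s_{C'}(g_k)\to s_C(g).
\]
By continuity $a_{C'}(g_k')\to e$, and hence $a_{C'}(g_k)\to a_C(g)$. As $C'$ is closed, $(g,a_C(g),s_C(g))\in C'$. Thus $C\subset C'$, and $C=C'$ by symmetry.

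We have shown that the $H$-orbits are the fibres of a Borel map into a standard Borel space. By Burgess's theorem (\cite{Bu}; see also \cite[18.20]{Ke}), a Borel action of a Polish group with this property has a Borel selector, that is, a Borel map $\rho$ which is constant on each orbit and takes its value in that orbit. Let $\sigma_m(C)$ be the unique $b\in H$ with $b\cdot\rho(C)=C$. The graph of $\sigma_m$ is Borel, so $\sigma_m$ is Borel. Uniqueness gives $\sigma_m(b\cdot C)=b\,\sigma_m(C)$. \hfill$\Box$

\end{document}
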